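\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,hmargin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}

\newcommand{\Z}{\mathbb Z}\newcommand{\N}{\mathbb N}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\T}{\mathbb T}\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathcal I}\newcommand{\Y}{\mathcal Y}\newcommand{\cL}{\mathcal L}
\newcommand{\J}{\mathcal J}\newcommand{\fa}{\mathfrak a}\newcommand{\fc}{\mathfrak c}
\newcommand{\nn}[1]{\lvert\!|\!|#1|\!|\!\rvert}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Nilpotency class of multicorrelation sequences]{The optimal nilpotency class in the decomposition of polynomial multicorrelation sequences}
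\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a multicorrelation sequence of a $\Z^d$-action with $k$ multivariable polynomial iterates is the sum of a nullsequence and a uniform limit of nilsequences given by polynomial orbits on $k$-step nilmanifolds. No ergodicity is assumed. The bound $k$ is independent of the degrees and is best possible. The main tool is a linearization theorem, which removes the nonlinear part of the iterates while retaining prescribed linear frequencies.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Decomposition of multicorrelation sequences}
Let $(X,\mathcal B,\mu,(T_v)_{v\in\Z^d})$ be a measure preserving system, $p_1,\dots,p_k\colon\Z^L\to\Z^d$ polynomials, and $f_0,\dots,f_k\in L^\infty(\mu)$. We study the \emph{multicorrelation sequence}
\begin{equation}\label{e:a}
a(n)=\int_X f_0\cdot T_{p_1(n)}f_1\cdots T_{p_k(n)}f_k\,d\mu,\qquad n\in\Z^L.
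\end{equation}
For one ergodic transformation and $p_i(n)=in$, Bergelson, Host and Kra \cite{BHK} split $a$ into a uniform limit of nilsequences and a nullsequence. Leibman \cite{L10,L15} did so for polynomial iterates of any single transformation. For commuting transformations, Frantzikinakis \cite{Fr} and Frantzikinakis and Host \cite{FH} obtained a splitting whose error is small, rather than zero, in mean.

Extending work of Ferr\'e Moragues \cite{FM}, Donoso, Ferr\'e Moragues, Koutsogiannis and Sun \cite[Theorem 2.2]{DFKS} proved the exact splitting when the groups determined by the leading coefficients of the $p_i$ and of the $p_i-p_j$ act ergodically. Frantzikinakis and Kuca \cite{FK} dispensed with ergodicity for iterates $T_i^{p_i(n)}$ with pairwise independent polynomials, and Leng \cite{Leng} did so for linear iterates. Andreevski and Hern\'andez \cite{AH} recently obtained the splitting for all polynomial iterates in one variable, even for nilpotent actions.

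\subsection{Which nilmanifolds are needed?}
For general polynomials, these results say little about the structured part. The proof in \cite{DFKS} produces polynomial orbits on $D$-step nilmanifolds, where $D$ comes from PET induction and grows very quickly with $k$ and the degrees. Its authors point out that their $D$ is not optimal. The argument of \cite{AH} also rests on PET induction.

For $k=1$ the spectral theorem gives much more. The structured part is then a series of polynomial phases $e(q(n))$. Their degrees grow with $\deg p_1$, but they all come from polynomial orbits on tori. Thus one should distinguish the degree of an orbit from the nilpotency class of the manifold that carries it.

\begin{question}\label{q}
Can the structured part of \eqref{e:a} be described by polynomial orbits on nilmanifolds whose step depends only on $k$? If so, what is the least such step?
\end{question}

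We show that it can, for every system, and that the least step is $k$. The closest result we know is due to Liu \cite{Liu}. For iterates $T_i^{p_i(n)}$ satisfying a rank condition, it shows that factors generated by polynomial phases are characteristic for the unweighted averages.

\section{Main results}

\subsection{The splitting theorem}
A \emph{$D$-step nilsequence} on $\Z^L$ has the form $F(\tau_1^{n_1}\cdots\tau_L^{n_L}x)$. Here $N$ is a $D$-step nilpotent Lie group, $\Gamma$ is a cocompact lattice, the $\tau_i\in N$ commute, $x\in N/\Gamma$ and $F\in C(N/\Gamma)$. A bounded sequence is a \emph{nullsequence} if its absolute value has mean zero along every F\o lner sequence.

\begin{definition}
A nilsequence has \emph{class at most $k$} if it has a representation as above in which the identity component $N^\circ$ is $k$-step nilpotent.
\end{definition}

On each coset of a suitable finite index subgroup of $\Z^L$, such a sequence comes from a polynomial orbit on a nilmanifold of a connected $k$-step nilpotent group (see Section \ref{s:nil}).

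\begin{theorem}[Decomposition with optimal class]\label{t:main}
Let $d,k,K,L\in\N$, and let $p_1,\dots,p_k\colon\Z^L\to\Z^d$ be polynomials of degree at most $K$. For every $\Z^d$-system and all $f_0,\dots,f_k\in L^\infty(\mu)$, the sequence \eqref{e:a} is the sum of a nullsequence and a uniform limit of nilsequences of class at most $k$. These can also be taken to be $D$-step nilsequences, with $D=D(d,k,K,L)$.

For every $k$, the conclusion with class at most $k-1$ fails for some linear iterates of a single transformation.
\end{theorem}

This contains \cite[Theorem 2.2]{DFKS} and the commuting case of \cite[Theorem 1.1]{AH}. The new assertion is the bound on the class. We do not determine the least possible degree of the orbits; see Section \ref{s:future}.

\begin{example}
For any commuting $T_1,T_2,T_3$, the structured part of
\[
\int f_0\cdot T_1^{n^{100}}T_2^{n}f_1\cdot T_1^{n^{100}}T_3^{n^7}f_2\,d\mu
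\]
is described by polynomial orbits on $2$-step nilmanifolds, the same manifolds that suffice for three-term arithmetic progressions.
\end{example}

\subsection{Weighted averages}
Write $N_j$ for the lower central series of a nilpotent group $N$. If $N_{s+1}$ is trivial, we say that $F\in C(N/\Gamma)$ \emph{oscillates along $N_s$} if $F(ux)=\chi(u)F(x)$ for all $u\in N_s$, where $\chi$ is a nontrivial character. A polynomial orbit is \emph{totally equidistributed} if it equidistributes along every coset of every finite index subgroup of $\Z^L$.

\begin{theorem}\label{t:weight}
Let $s>k$, and let $N$ be a connected, simply connected, $s$-step nilpotent Lie group. Let $g\colon\Z^L\to N$ be a polynomial sequence that is totally equidistributed in $N/\Gamma$, and let $F$ oscillate along $N_s$. Then for every $\Z^d$-system, all polynomials $p_1,\dots,p_k\colon\Z^L\to\Z^d$, all bounded $f_i$ and every F\o lner sequence $(I_r)$,
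\[
\lim_{r\to\infty}\Big\|\E_{n\in I_r}F(g(n)\Gamma)\prod_{i=1}^kT_{p_i(n)}f_i\Big\|_2=0.
\]
\end{theorem}

\subsection{Strategy of the paper}
For linear iterates, Theorem \ref{t:weight} follows from $k+1$ applications of the Cauchy--Schwarz inequality and the Host--Kra structure theorem. We reduce to this case.

A nonzero correlation is first encoded as an integral $\int w\,F_0\cdots F_k$ in a system for a graded nilpotent group, where each $F_i$ is invariant under a cyclic subgroup. We dilate the action, condition on events of positive probability, and pass to limits. The resulting systems, which we call specializations, retain the integral and the invariances. Theorem \ref{t:lin} provides one in which the elements of degree at least two act trivially on the $F_i$. The relevant action is then abelian. Only dilations that nearly fix a given linear frequency are used, and this keeps the weight $w$ equidistributed. PET induction enters only qualitatively, so its length does not affect the bound.

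Averaging over dilations comes from the strongly stationary processes of Furstenberg and Katznelson \cite{FuK}. We also use the concatenation theorem of Tao and Ziegler \cite{TZ}, in the manner of \cite{DFKS}, and the commutator argument of Host and Kra \cite{HK}, which Ziegler \cite{Zi} has developed for box factors.

Section \ref{s:back} collects background and Section \ref{s:pet} contains the PET estimates. Section \ref{s:lin} proves the linearization theorem, and Section \ref{s:proofs} deduces the main results.

\subsection{Notation}
We write $\T=\R/\Z$, $e(x)=e^{2\pi ix}$, $[V]=\{1,\dots,V\}$, and $\mathcal C$ for complex conjugation. Probability spaces are standard. Groups act on functions, with $T_{gg'}=T_gT_{g'}$. The $\sigma$-algebra of $B$-invariant sets is $\I(B)$, and $f\in\mathcal A$ means that $f$ is $\mathcal A$-measurable. For a $\T$-valued function $\varphi$, put $\partial_g\varphi=T_g\varphi-\varphi$.

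\section{Background material}\label{s:back}

\subsection{Host--Kra seminorms and factors}
A \emph{frame} is a tuple $\fa=(B_1,\dots,B_m)$ of subgroups of a finitely generated abelian group acting on $X$. An element listed in a frame stands for the cyclic group it generates. The measure $\mu_\fa$ on $X^{\{0,1\}^m}$ is obtained by successively taking relatively independent squares over the diagonal $B_i$-invariant sets. It defines the seminorm
\[
\nn f_\fa^{2^m}=\int\bigotimes_\omega\mathcal C^{|\omega|}f\,d\mu_\fa,
\]
and the factor $Z_\fa$ for which $\E(f|Z_\fa)=0$ exactly when $\nn f_\fa=0$. We use the following facts; see \cite{Ho,TZ} and \cite[Section 3]{DFKS}.
\begin{itemize}
\item[(F1)] Up to relabelling coordinates, $\mu_\fa$ does not depend on the order of the $B_i$. The integral $\int\bigotimes f_\omega\,d\mu_\fa$ is the iterated mean of $\int\prod T_{\omega\cdot b}f_\omega\,d\mu$ over $b_i\in B_i$. Its modulus is at most $\prod\nn{f_\omega}_\fa$.
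\item[(F2)] $Z_\fa$ increases if a subgroup is added or shrunk. For $m\ge2$ it is unchanged by passing to finite index subgroups.
\item[(F3)] If $Y$ is a factor, then $\E(\cdot|Z_\fa)$ preserves $L^2(Y)$, and $Z_\fa(Y)=Y\cap Z_\fa(X)$. In particular, these projections commute with each other.
\item[(F4)] (Concatenation.) $Z_{(B_i)_i}\cap Z_{(B'_j)_j}\subseteq Z_{(B_i+B'_j)_{i,j}}$.
\item[(F5)] The \emph{dual functions} $\lim\E_b\prod_{\omega\ne0}T_{\omega\cdot b}f_\omega$, with $|f_\omega|\le1$, span a dense subspace of $L^2(Z_\fa)$. If $\Theta$ is a finite product of dual functions, then $|\int f\Theta|\le\nn f_\fa$.
\end{itemize}
For the last inequality, shift the averaging variables of all factors of $\Theta$ by a common $b$, average over $b$, and use (F1).

Put $\Sigma=B_1+\dots+B_m$. The measure $\mu_\fa$ is invariant under the diagonal action and under the \emph{face actions}, in which $B_i$ acts on the coordinates with $\omega_i=0$. By induction on $m$, a function invariant under the face actions and the diagonal $\Sigma$-action is a $\Sigma$-invariant function of any one coordinate.

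For $m\ge2$, let $\cL_\fa$ be the join of the factors of the $m$ frames obtained by deleting one entry of $\fa$. Call $\varphi\colon X\to\T$ \emph{pure} if $\sum_\omega(-1)^{|\omega|}\varphi(x_\omega)$ is $\cL_\fa^{\otimes2^m}$-measurable modulo $\mu_\fa$. The next lemma is a variant of \cite[Section 6]{HK} and \cite[Theorem A]{Zi}, in which extensions are allowed.

\begin{lemma}\label{l:pure}
Let $Y$ be a $\Sigma$-system and $m\ge2$. Then $Z_\fa(Y)$ is generated by countably many functions $f$ with the following property. In some $\Sigma$-extension $Y'$ of $Y$, the function $f$ is measurable with respect to $\cL_\fa(Y')$ and countably many pure functions.
\end{lemma}

\begin{proof}
The extension $Z_\fa\to\cL_\fa$ of $\Sigma$-systems is compact, with no ergodicity assumption \cite[Theorem 4.1]{Zi}. It is therefore generated by bounded vectors $f\colon Y\to\mathbb C^n$ with $T_\sigma f=\rho_\sigma f$, where $\rho$ is an $\cL_\fa$-measurable $U(n)$-cocycle. Fix one. Let $Y'=Y\times_\rho U(n)$, with coordinate $u$ satisfying $T_\sigma u=\rho_\sigma u$, and let $\cL=\cL_\fa(Y')$. Since $u^{-1}f$ is invariant and $\I(\Sigma)\subseteq\cL$, the vector $f$ is measurable with respect to the factor $Y''=\cL\vee\sigma(u)$.

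Let $\nu$ be the conditional law of $u$ given $\cL$. The random measure $u^{-1}\nu$ is $\Sigma$-invariant, hence $\cL$-measurable. Comparing two independent samples of $\nu$ shows that $u^{-1}\nu$ is supported on its own left stabilizer. So it is the Haar measure of a closed subgroup $\mathsf K$. Closed subgroups of $U(n)$ fall into countably many conjugacy classes. After multiplying $u$ on the right by an invariant function, we may thus assume that $\mathsf K$ is constant on each piece of a countable invariant partition. We work on one piece. There $u=u_0\mathsf k$, with $u_0\in\cL$ and with $\mathsf k$ Haar distributed in $\mathsf K$ independently of $\cL$. Right translations by $\mathsf K$ act on $Y''$, commute with $\Sigma$, and fix $\cL$.

By (F1) and (F3), the cube measure of $Y''$ for $\fa$ with $B_i$ deleted is relatively independent over $\cL$. It is therefore preserved by $\mathsf K$ acting at a single vertex. This action commutes with $B_i$, so $\mu_\fa$ is preserved by $\mathsf K$ acting at both ends of an edge in direction $i$. Taking commutators for two edges through $0$, we see that $[\mathsf K,\mathsf K]$ acting at $0$ alone preserves $\mu_\fa$. Hence $[\mathsf K,\mathsf K]$ fixes every function in $Z_\fa(Y'')$. Each component of $f$ thus has an expansion $\sum_\chi f_\chi\,\chi(\mathsf k)$ over characters $\chi$ of $\mathsf K$, with $f_\chi\in\cL$ and with every term in $Z_\fa$.

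Let $\Delta=\bigotimes_\omega\mathcal C^{|\omega|}\chi(\mathsf k)$. The face and diagonal actions multiply $\Delta$ by $\cL^{\otimes2^m}$-measurable functions. Hence $\zeta=\overline\Delta\,\E(\Delta|\cL^{\otimes2^m})$ is invariant under them, and is a $\Sigma$-invariant function of $x_0$. On $\{\zeta=0\}$ the term $f_\chi\chi(\mathsf k)$ has zero seminorm, so it vanishes. The function equal to $\chi(\mathsf k)$ on $\{\zeta\ne0\}$ and to $1$ elsewhere is $e(\varphi)$ with $\varphi$ pure.
\end{proof}

\subsection{Nilsystems and nilsequences}\label{s:nil}
We use the following standard facts about polynomial orbits \cite{L05}. On each coset of a suitable finite index subgroup of $\Z^L$, a polynomial orbit is totally equidistributed in a connected subnilmanifold, along every F\o lner sequence. If $N$ is connected, an orbit is totally equidistributed in $N/\Gamma$ if and only if its projection to the horizontal torus $N/N_2\Gamma$ is. Finally, on each coset of a suitable finite index subgroup, an orbit of a minimal nilsystem is a totally equidistributed polynomial orbit of $N^\circ$ on one component. Here $N^\circ$ may be replaced by its universal cover.

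\begin{lemma}\label{l:orth}
Let $N,g,F$ be as in Theorem \ref{t:weight}, with any $s\ge1$. Then $F(g(n)\Gamma)$ has zero correlation with every nilsequence of class less than $s$.
\end{lemma}

\begin{proof}
On each coset of a finite index subgroup, the joint orbit equidistributes in an orbit of a connected group $J\le N\times N'$, where $N'_s$ is trivial. The group $J$ projects onto $N$, so $J_s=N_s\times\{1\}$. Translation by $J_s$ multiplies the integrand by a nontrivial character, so the integral is zero.
\end{proof}

\subsection{Graded groups}
Let $A=\bigoplus_{j\ge1}A_j$ be a finitely generated free abelian group. For $t\in\N$, let $\delta_t$ act on $A_j$ as multiplication by $t^j$. A \emph{graded group} is $G=A\rtimes H$, where $H=\langle h\rangle\cong\Z$ and $h$ acts by a unipotent automorphism $\tau$ with $\delta_t\tau=\tau^t\delta_t$. Setting $\delta_th=h^t$ makes $\delta_t$ an endomorphism of $G$. Put
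\[
M=\bigoplus_{j\ge2}A_j.
\]
Since $\log\tau$ raises degrees by one, $M$ is normal and $G/M$ is abelian.

A subgroup $B\le A$ is \emph{good} if it is central in $G$, is generated by homogeneous elements, and $A/B$ is torsion free. Then $G/B$ is graded, and we call $\rank(A/B)$ the \emph{corank} of $B$. A \emph{central frame} is a tuple of nonzero homogeneous central elements of $A$.

An $H$-invariant function $\varphi\colon X\to\T$ on a $G$-system has \emph{orbit functions} $(T_a\varphi(x))_{a\in A}$ in $\T^A=\T^{G/H}$. We write $I_B$ for the ideal of the group ring $\Z[A]$ generated by the $\partial_b$, $b\in B$.

\begin{lemma}\label{l:split}
Let $\mathsf K_0,\dots,\mathsf K_m$ be closed $G$-invariant subgroups of $\T^{G/H}$. Suppose that almost all orbit functions of an $H$-invariant $\varphi$ lie in $\sum\mathsf K_i$. Then in some extension $\varphi=\sum\varphi_i$, where $\varphi_i$ is $H$-invariant and has orbit functions in $\mathsf K_i$.

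In particular, suppose that $I_MI_{B_1}\cdots I_{B_m}$ annihilates $\varphi$, with the $B_i$ good. Then in some extension $\varphi=\varphi_0+\dots+\varphi_m$, where all terms are $H$-invariant, $\varphi_0$ is $M$-invariant, and a power of $I_{B_i}$ annihilates $\varphi_i$ for $i\ge1$.
\end{lemma}

\begin{proof}
The decompositions of an orbit function form a coset of a compact subgroup of $\prod\mathsf K_i$. The Haar measures on these cosets define the extension. For the second assertion, repeated use of the Artin--Rees lemma gives
\[
I_M\cap I_{B_1}^q\cap\dots\cap I_{B_m}^q\subseteq I_MI_{B_1}\cdots I_{B_m}
\]
for large $q$. By Pontryagin duality, the annihilator in $\T^A$ of the left side is the sum of the annihilators of its terms.
\end{proof}

\section{PET induction}\label{s:pet}

We need a version of Bergelson's PET induction \cite{Be} in which the functions depend on the time variable. A \emph{phase} of degree at most $J$ is a function $\Phi(x,t)=f(x)e(P(x,t))$, where $|f|\le1$ and $P$ is a polynomial in $t$ of degree at most $J$ with measurable coefficients. Below, $\E^*_v$ is the average over $v_i=v_i'-v_i''$ with $v_i',v_i''\in[V_i]$.

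\begin{lemma}\label{l:pet}
Let $n\ge1$, let $a_1,\dots,a_n\in A$ be distinct and nonzero, and let $J\in\N$. There are $\kappa,s,m$ and nonzero polynomials $c_1,\dots,c_m\colon\Z^s\to A$ satisfying
\begin{equation}\label{e:hom}
\delta_tc_i(u)=t\,c_i(tu)
\end{equation}
with the following property. For every $A$-system, all phases $\Phi_l$ of degree at most $J$, and all $U,V_1,\dots,V_m\in\N$,
\begin{multline*}
\limsup_{R\to\infty}\Big|\E_{t\in[R]}\int\Phi_0(t)\prod_{l=1}^nT_{\delta_ta_l}\Phi_l(t)\,d\mu\Big|^\kappa\\
\le2^s\,\E_{u\in[-U,U]^s}\E^*_v\lim_{R\to\infty}\E_{t\in[R]}\int\prod_{\omega\in\{0,1\}^m}\mathcal C^{|\omega|}T_{\sum_i\omega_iv_ic_i(u)}\Phi_0(t+\omega\cdot v)\,d\mu.
\end{multline*}
\end{lemma}

\begin{proof}
Consider a product of terms $T_{q_l(t)}\Phi_l(t)$ whose polynomial positions $q_l$ have nonconstant differences. We call $l=0$ the target. To \emph{remove} a term $r$, translate by $-q_r(t)$ and apply van der Corput's inequality in $t$, at each point $x$, $J+1$ times. The phase $\Phi_r$ disappears, and the other terms are replaced by copies at the positions
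\[
(q_l-q_r)(t+\omega\cdot u),\qquad\omega\in\{0,1\}^{J+1}.
\]
With difference averages over $u$, this inequality holds for each fixed range of $u$, up to an error tending to zero with $R$. Terms whose positions differ by a constant in $t$ merge into one phase. We treat $u$ as an indeterminate when computing degrees and leading coefficients. The new target is the copy with $l=0$ and $\omega=0$.

We choose $r\neq0$ so that $q_0-q_r$ has maximal degree among the $q_l-q_r$. Initially, maximizing $\deg(q_0-q_r)$ achieves this. As long as this degree is at least two, the target merges with nothing and keeps the phase $\Phi_0$. After a removal, choose the next $r$ among the new positions as follows. If some position has smaller degree than the target, take one of least degree. Otherwise take one whose leading coefficient differs from that of the target, if there is one. Failing that, maximize $\deg(q_0-q_r)$. In each case the target again has maximal degree relative to $r$.

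Count the distinct leading coefficients of the $q_l-q_r$ in each degree. Removal does not change these counts, and subtracting a position of least degree lowers them lexicographically. After finitely many steps, all positions relative to the target are therefore linear in $t$, with distinct nonzero slopes that are polynomials in $u$.

Now remove the remaining terms one at a time, using the variables $v$. At each step the copies of any given term merge. This leaves the stated expression, where the $c_i$ are the negatives of the slopes, each repeated $J+1$ times. Every position satisfies $\delta_bq(t,u)=q(bt,bu)$, because this holds initially and is preserved by removal. This gives \eqref{e:hom}.
\end{proof}

The next lemma adapts \cite[Proposition 5.2]{DFKS}. The $H$-invariance lets us reach central directions.

\begin{lemma}\label{l:conc}
Let $f$ be a bounded $H$-invariant function on a $G$-system, with $\nn f_\fc=0$ for all central frames $\fc$. Let $c_1,\dots,c_m$ be nonzero polynomials satisfying \eqref{e:hom}. Then, for every central frame $\fc$,
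\[
\lim_{U\to\infty}\E_{u\in[-U,U]^s}\nn f_{\fc,c_1(u),\dots,c_m(u)}=0.
\]
\end{lemma}

\begin{proof}
For $y=(u,n)\in\Z^{s+1}$, let $b_1(y),\dots,b_{m'}(y)$ list the entries of $\fc$ and the vectors $\tau^nc_i(u)$. The rational span $W_i$ of the values of $b_i$ is nonzero and is invariant under $\tau$ and all $\delta_t$. So it contains a nonzero homogeneous central element $z_i$.

Let $P_y$ be the projection onto $Z_{(b_i(y))_i}$. Since $f$ is $H$-invariant, $\|P_yf\|_2$ does not depend on $n$. It therefore suffices to show that $\E_y\|P_yf\|_2^2\to0$ along boxes. The projections commute, so for $\|f\|_2\le1$ and any $w\in\N$,
\[
\big(\E_y\|P_yf\|_2^2\big)^w\le\big\langle(\E_yP_y)^wf,f\big\rangle=\E_{y_1,\dots,y_w}\|P_{y_1}\cdots P_{y_w}f\|_2^2.
\]
By (F4), this product projects into the factor of the frame consisting of all the groups $\langle b_{i_1}(y_1),\dots,b_{i_w}(y_w)\rangle$. Take $w=m'\rank A$. In each of these groups some index $i$ occurs at least $\rank A$ times. For $(y_1,\dots,y_w)$ outside a proper algebraic set, the corresponding vectors span $W_i$, so the group contains a nonzero multiple of $z_i$. For such tuples, $P_{y_1}\cdots P_{y_w}f=0$ by (F2). The remaining tuples have density zero.
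\end{proof}

\section{Linearizing the action}\label{s:lin}

\subsection{Specializations}
Throughout this section, fix $\alpha\in\T^\ell$ with $1,\alpha_1,\dots,\alpha_\ell$ rationally independent, and put
\[
R_\eta=\{t\in\N:\|(t-1)\alpha\|<\eta\}.
\]
Let $X$ be a system for a graded group $G$. For a function $f$ on $X$, the \emph{site function} $f^g$ on $X^G$ is $f$ applied to the coordinate $g$. Define a shift invariant measure on $X^G$ by
\[
\nu_\eta\Big(\prod_gf_g^{\,g}\Big)=\lim_{R\to\infty}\E_{t\in R_\eta\cap[R]}\int\prod_gT_{\delta_tg}f_g\,d\mu,
\]
where the products are finite. The limit exists by Walsh's theorem \cite{W}, applied to products of $X$ with rotations. A \emph{rectangle} is a finite product of measurable sets at distinct sites. It is \emph{null} if it has $\nu_\eta$-measure zero for some $\eta$, and hence for all smaller $\eta$.

Let $\J(X)$ be the set of measures on $X^G$ that have all marginals equal to $\mu$ and vanish on null rectangles. It is convex, shift invariant, and compact for convergence on rectangles. It contains the limit points of $\nu_\eta$ as $\eta\to0$.

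\begin{definition}
A \emph{specialization} of $X$ is a $G$-system $X'$ with a measure preserving map $\pi\colon X'\to X$ such that the law of $(T_g\pi)_{g\in G}$ lies in $\J(X)$. The map $\pi$ need not be equivariant. We use it to regard functions on $X$ as functions on $X'$. A family of functions can be \emph{flattened} if it is $M$-invariant in some specialization.
\end{definition}

Every shift invariant element of $\J(X)$ gives a specialization. Since $G$ is amenable, every nonempty closed convex invariant subset of $\J(X)$ contains such an element. By compactness, a countable family can be flattened if each of its finite subfamilies can.

\begin{lemma}\label{l:spec}
\begin{itemize}
\item[(i)] Let $u_1,\dots,u_n$ be measurable maps from $X$ to compact metric spaces, and let $g_1,\dots,g_n\in G$. Suppose that the distance of $(T_{\delta_tg_i}u_i)_i$ from a closed set $C$ tends to zero as $\eta\to0$, uniformly in $t\in R_\eta$ and almost every $x$. Then $(T_{g_i}u_i)_i\in C$ almost everywhere in every specialization. In particular, invariance under a dilation invariant subgroup persists in every specialization.
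\item[(ii)] A specialization of an extension, or of a specialization, of $X$ is a specialization of $X$.
\item[(iii)] Let $Y$ be a factor of $X$. Every invariant $\nu'\in\J(Y)$ lifts to an invariant $\nu\in\J(X)$ with the following property. Let $\Psi$ be a finite product of bounded site functions. If $\nu_\eta(\Psi\Theta)=0$ for all $\eta$ and all finite products $\Theta$ of bounded site functions from $Y$, then $\nu(\Psi\Theta)=0$ for all such $\Theta$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The complement of $C$ is a countable union of product sets at positive distance from $C$. Each gives a null rectangle.

(ii) The case of extensions is immediate. Let $X'$ be a specialization, and let a rectangle be $\nu_\eta$-null. If $t'\in R_{\eta/2}$, then $t'R_{\eta/(2t')}$ is a positive density subset of $R_\eta$. So moving each site $g$ to $\delta_{t'}g$ gives another null rectangle, which has measure zero in $X'$. Hence the original rectangle, pulled back to $X'$, is null for the measure $\nu_{\eta/2}$ of $X'$.

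(iii) For a finite $U\subseteq G$, a finite partition $\mathcal P$ of $Y$ and $\eta>0$, consider
\[
\sum_{C\in\mathcal P^U}\nu'(C)\,\nu_\eta(\,\cdot\mid C).
\]
This is well defined because $\nu'\in\J(Y)$. Take a limit point on rectangles as $U\uparrow G$, $\mathcal P$ refines through all finite partitions, and $\eta\to0$. Since $Y$ is a factor, $\nu_\eta(f^g1_C)=\nu_\eta(\E(f|Y)^g1_C)$. Approximating $\E(f|Y)$ uniformly by simple functions shows that the limit has marginals $\mu$. It is thus an element of $\J(X)$ lifting $\nu'$. The identities for $\Psi$ pass to the limit in the same way, because $\nu_\eta(\Psi1_C)=0$. They also hold for all shifts of $\Psi$, so we may average over $G$.
\end{proof}

\begin{theorem}[Linearization]\label{t:lin}
In every system for a graded group $A\rtimes H$, the $\sigma$-algebra $\I(H)$ can be flattened.
\end{theorem}

\subsection{The inductive scheme}
Let $\lambda\colon X\to\T$ be $H$-invariant, and let $j\ge1$. Put $\widehat G=G\times\langle S\rangle$, where $S$ is a new central generator of degree $j$. Let $\lambda_x\in\T^{G/H}$ be the orbit function of $\lambda$ at $x$. Define $\widehat X$ by placing over $x$ the closure of $\Z\lambda_x$, with Haar measure. The group $G$ acts by shifts, and $S$ acts by adding $\lambda_x$. The coordinate at $H$ is an $H$-invariant function $\theta$ with $\partial_S\theta=\lambda$, and $\I(S)$ is the factor $X$. Note that
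\begin{equation}\label{e:theta}
\partial_{\delta_tS}\theta=t^j\lambda.
\end{equation}
We prove the following statements for all $r\ge0$.
\begin{itemize}
\item[$(\mathrm A_r)$] If $\rank A\le r$, then for all $X,\lambda,j$ the system $\widehat X$ has a specialization in which $\I(\langle h,S\rangle)$ and $\partial_S\theta$ are $M$-invariant, and in which $\partial_S\theta=0$ if $j\ge2$.
\item[$(\mathrm B_r)$] For every graded group and every system, the join of the factors $Z_\fa(\I(H))$, over all frames $\fa$ of good subgroups of corank at most $r$, can be flattened.
\end{itemize}
In $(\mathrm A_r)$, the algebra $\I(\langle h,S\rangle)$ is that of $\widehat X$, while the derivative $\partial_S\theta$ is taken in the specialization. Theorem \ref{t:lin} follows from $(\mathrm A_r)$ by restricting to $G$. We prove $(\mathrm A_0)$ and then the implications $(\mathrm A_r)\Rightarrow(\mathrm B_r)\Rightarrow(\mathrm A_{r+1})$.

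\begin{proof}[Proof of $(\mathrm A_0)$]
Here $A=0$ and $\lambda$ is invariant, so we may assume that $j\ge2$. Let $\rho\ge0$ be a continuous function on $\T$ with $\rho(0)>0$. For every $\beta\in\T$, the mean $m_\eta(\beta)$ of $\rho(t^j\beta)$ over $R_\eta$ is positive. Indeed, for irrational $\beta$ the sequence $(t\alpha,t^j\beta)$ is equidistributed, and for rational $\beta$ we may restrict $t$ to multiples of its denominator. By \eqref{e:theta} and the invariance of $\lambda$, the measure
\[
\frac{\rho(\theta^S-\theta^0)}{m_\eta(\lambda^0)}\,\nu_\eta
\]
has marginals $\mu$. Here and below the site $0$ is the identity. Let $\eta\to0$ and shrink the support of $\rho$ to $0$.
\end{proof}

\subsection{Flattening box factors}
In this subsection we assume $(\mathrm A_r)$ and prove $(\mathrm B_r)$. If $B$ is good of corank at most $r$, then $(\mathrm A_r)$ applies to the $G/B$-system $\I(B)$. By Lemma \ref{l:spec}(iii), $\I(HB)$ can therefore be flattened.

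\begin{lemma}\label{l:poly}
Let $B$ be good of corank at most $r$. If $\varphi\colon X\to\T$ is $H$-invariant and $I_B^{s+1}\varphi=0$, then $\varphi$ can be flattened.
\end{lemma}

\begin{proof}
The hypothesis persists under specialization. The case $s=0$ was just treated, so let $s\ge1$. Choose a homogeneous basis $(z_i)$ of $B$. Consider a derivative $\lambda=\partial_{z_{i_1}}\cdots\partial_{z_{i_s}}\varphi$, and let $j=\sum_l\deg z_{i_l}$. The function $\lambda$ is $HB$-invariant. Derivatives of top order are multiadditive, so
\begin{equation}\label{e:top}
\partial_{\delta_tz_{i_1}}\cdots\partial_{\delta_tz_{i_s}}\varphi=t^j\lambda=\partial_{\delta_tS}\theta.
\end{equation}
Apply $(\mathrm A_r)$ to $\I(B),\lambda,j$, and lift the result to $\widehat X$. By \eqref{e:top} and Lemma \ref{l:spec}(i), the new derivative $\partial_{z_{i_1}}\cdots\partial_{z_{i_s}}\varphi$ equals $\partial_S\theta$. So it is $M$-invariant, and it vanishes if $j\ge2$. The first equality in \eqref{e:top} shows that these properties survive further specializations. We can thus arrange them for all derivatives of order $s$.

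If $s\ge2$, then always $j\ge2$, so we have lowered $s$. If $s=1$, extend $(z_i)$ to a homogeneous basis of $A$, with coordinates $a_i$. The function
\[
a\longmapsto\sum_{z_i\in B,\ \deg z_i=1}a_i\,T_a\partial_{z_i}\varphi(x)
\]
is $M$-invariant and has the same $B$-derivatives as the orbit function of $\varphi$. By Lemma \ref{l:split}, in an extension $\varphi$ is the sum of an $M$-invariant function and an $HB$-invariant function. The latter can be flattened.
\end{proof}

\begin{proof}[Proof of $(\mathrm B_r)$]
By compactness, it suffices to treat finitely many frames. We induct on their maximal length $m$, for all graded groups at once. For $m=1$, flatten the algebras $\I(HB)$ one after another.

Let $m\ge2$. Apply Lemma \ref{l:pure} to $Y=\I(H)$ and to each frame of length $m$. It suffices to flatten finitely many of the resulting generators, together with the factors of the shorter frames. Each extension $Y'$ from that lemma gives an extension $X\times_YY'$ of $H\Sigma$-systems, with $H$ acting trivially on $Y'$. This is dominated by a $G$-extension of $X$, namely the relative product over $X$ of its translates indexed by $G/H\Sigma$ (see \cite{Au}). After passing to an extension and using compactness again, we are left with the following task. We must flatten the join $\cL$ of finitely many factors $Z_{\mathfrak b}(\I(H))$ with $\mathfrak b$ of length less than $m$, together with finitely many $H$-invariant functions $\varphi$. Each $\varphi$ is pure for one of the given frames, and its alternating sum is measurable with respect to the copies of $\cL$.

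Concatenate the given frames to form $(B_1,\dots,B_n)$, and let $\widetilde X$ be the corresponding cube system. The graded group $\widetilde G=G\times B_1\times\dots\times B_n$ acts on it by the diagonal and face actions. At each vertex it acts through a surjection $\widetilde G\to G$ that commutes with dilations. The preimage of a good subgroup is good and has the same corank. So the copies of $\cL$ at all vertices lie in finitely many factors covered by the induction hypothesis for $\widetilde G$. Take a specialization $X'$ of $\widetilde X$ that flattens all these copies. Through the vertex $0$, it is also a specialization of the $G$-system $X$.

Fix $\varphi$. To simplify notation, suppose that its frame is $(B_1,\dots,B_m)$. Let $\varphi_\omega$ be its copies on the corresponding subcube through $0$. The function $\kappa=\sum_\omega(-1)^{|\omega|}\varphi_\omega$ is $M$-invariant in $X'$. By Lemma \ref{l:spec}(i), $\varphi_\omega$ is still invariant under the $i$th face action when $\omega_i=1$. For the same reason, the face and diagonal actions still agree on $\varphi_0$. Differentiating $\kappa$ along the $m$ face actions therefore gives
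\[
\partial_{b_1}\cdots\partial_{b_m}\varphi_0,\qquad b_i\in B_i,
\]
so this function is $M$-invariant. Thus $I_MI_{B_1}\cdots I_{B_m}$ annihilates $\varphi=\varphi_0$ in $X'$.

Split each $\varphi$ by Lemma \ref{l:split}, and flatten the summands one after another by Lemma \ref{l:poly}. Functions that are already $M$-invariant remain so.
\end{proof}

\subsection{Increasing the rank}
We now assume $(\mathrm A_r)$ and $(\mathrm B_r)$, and prove $(\mathrm A_{r+1})$. Let $\rank A=r+1$. We work in $\widehat X$ and write $\I=\I(\langle h,S\rangle)$. Let $\Y$ be the join of the factors $Z_\fa$ over all frames made of groups $\langle z,S\rangle$, with $z\in A$ primitive, homogeneous and central. These groups are good and have corank $r$. So $\Y$ is a $\widehat G$-factor, and $\Y\cap\I(H)$ can be flattened for $\widehat G$. By (F2),
\begin{equation}\label{e:van1}
f\in L^\infty(\I),\quad\E(f|\Y)=0\quad\Longrightarrow\quad\nn f_\fc=0\text{ for all central frames $\fc$ of $G$}.
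\end{equation}

Put $\mathcal A=(\Y\cap\I(H))\vee\I$. The function $e(-\theta)\E(e(\theta)|\mathcal A)$ is invariant under $H$ and $S$, so it lies in $\I$. Applying the conditional expectation twice shows that it is idempotent. Hence there is a set $E\in\I$ with
\begin{equation}\label{e:E}
\E(e(\theta)|\mathcal A)=1_{E^c}\,e(\theta).
\end{equation}

\begin{lemma}\label{l:free}
For every $q\ne0$ and every central frame $\fc$ of $G$, we have $\nn{1_Ee(q\theta)}_\fc=0$. Moreover, for every frame $\fa$ of length $m$ in $A$,
\begin{equation}\label{e:addS}
\nn{1_Ee(q\theta)}_{\fa,S}^{2^{m+1}}=\nn{1_Ee(q\theta)}_\fa^{2^m}.
\end{equation}
\end{lemma}

\begin{proof}
For $E'\in\I$, integration over the fibres of $\widehat X$ gives
\begin{equation}\label{e:count}
\nn{1_{E'}e(q\theta)}_\fa^{2^m}=\lim\E_b\ \mu\Big\{\prod_\omega T_{\omega\cdot b}1_{E'}=1,\ \ q\sum_\omega(-1)^{|\omega|}T_{\omega\cdot b}\lambda=0\Big\}.
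\end{equation}
Computing the seminorm for $(\fa,S)$ with the average along $S$ taken first gives the same right side. This proves \eqref{e:addS}.

Let $E'\subseteq E$ and $f=1_{E'}e(\theta)$. By \eqref{e:E} and $H$-invariance, $\E(f|\Y)=0$. Since $f\in Z_{S,S}$, facts (F2)--(F4) give $\E(f|Z_\fc)\in Z_\fc\cap Z_{S,S}\subseteq\Y$. Hence $\nn f_\fc=0$.

For general $q$, partition $E$ into finitely many sets $E'\in\I$ on which $\lambda$ stays in an arc of length less than $2^{-m}/|q|$, where $m$ is the length of $\fc$. On each piece, the condition in \eqref{e:count} is the same for $q$ as for $1$. The triangle inequality finishes the proof.
\end{proof}

For $a\in A$, write $\Lambda^a=\theta^{aS}-\theta^a$.

\begin{lemma}\label{l:indep}
Let $a_0=0,a_1,\dots,a_n\in A$ be distinct, $f\in L^\infty(\widehat X)$, $f_l\in L^\infty(\I)$ and $q_l\in\Z$. Put
\[
\Psi=f^0\prod_{l=0}^nf_l^{a_l}\,e(q_l\Lambda^{a_l}).
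\]
Suppose that one of the following holds for some $l$:
\begin{itemize}
\item[(a)] $l\ge1$, $q_l=0$ and $\E(f_l|\Y)=0$;
\item[(b)] $q_l\ne0$ and $f_l$ vanishes outside $E$.
\end{itemize}
Then $\nu_\eta(\Psi\Theta)=0$ for all $\eta$ and all finite products $\Theta$ of bounded site functions from $\Y$.
\end{lemma}

\begin{proof}
We may assume that all functions are bounded by $1$. By adding a trivial factor, we may also assume that $n\ge1$. At time $t$, the function $\Psi$ corresponds to
\[
\Psi_t=f\prod_lT_{\delta_ta_l}\big(f_l\,e(q_lt^j\lambda)\big).
\]
Approximate the factors of $\Theta$ by bounded functions in $Z_\fc$ for one central frame $\fc$ of $G$, and then, one at a time, by linear combinations of dual functions. Translates of dual functions are dual functions. Since $R_\eta$ has positive density, (F5) reduces the lemma to showing that $\nn{\Psi_t}_\fc^{2^{|\fc|}}$ has mean zero in $t$.

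This quantity is an integral over $\mu_\fc$ of a product of phases at the positions $\delta_ta_l$. Translate the distinguished position to $0$, apply Lemma \ref{l:pet}, and let the $V_i$ tend to infinity in turn. In case (a), the bound is a constant times the average over $u$ of a power of $\nn{f_l}_{\fc,c_1(u),\dots,c_m(u)}$. It tends to zero by \eqref{e:van1} and Lemma \ref{l:conc}.

In case (b), the integrand in the bound vanishes unless all $2^{|\fc|+m}$ vertices lie in $E$. It is a phase in $t$ whose coefficient of $t^j$ is $q_l\beta$, where $\beta$ is the alternating sum of $\lambda$ over these vertices. By Weyl's inequality, its mean has modulus at most $\varepsilon$ unless $qq_l\beta=0$ for some $1\le q\le q_*(\varepsilon,j)$. The indicator of this event is obtained by averaging along $S$. So by (F1) the bound is at most a constant times
\[
\varepsilon+\sum_{q\le q_*}\E_u\nn{1_Ee(qq_l\theta)}_{\fc,S,c_1(u),\dots,c_m(u)}^{2^{|\fc|+m+1}}.
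\]
By Lemmas \ref{l:free} and \ref{l:conc}, the sum tends to zero as $U\to\infty$.
\end{proof}

\begin{proof}[Proof of $(\mathrm A_{r+1})$]
Flatten $\Y\cap\I(H)$ in the factor $\Y$, and lift by Lemma \ref{l:spec}(iii). We get an invariant $\nu\in\J(\widehat X)$ that satisfies the conclusion of Lemma \ref{l:indep}. By approximation, $\Theta$ may be any bounded function of the $\Y$-coordinates.

Let $U\subseteq A$ be finite, $\mathcal P\subseteq\I$ a finite partition, and $\rho\ge0$ a trigonometric polynomial on $\T$ with integral $1$. For $P\in\mathcal P$, put $p_P=\E(1_P|\Y)$. This function lies in $\Y\cap\I$. Partition $U$ into its intersections $C$ with the cosets of $M$. Almost surely for $\nu$, the functions $p_P^a$ with $a\in C$ have a common value $p_{P,C}$. Define
\[
W=\prod_{a\in U}\big(1_{E^c}^a+1_E^a\,\rho(\Lambda^a)\big)\cdot\prod_C\ \sum_{P:\ p_{P,C}>0}p_{P,C}^{\,1-|C|}\prod_{a\in C}1_P^a.
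\]

We claim that $W\nu$ has the same marginals as $\nu$. Shifts of $W$ have the same form, so it suffices to compute $\nu(Wf^0)$ for $f\ge0$. The unbounded factors are handled by restricting to $p_{P,C}\ge\varepsilon$ and using monotone convergence. Expand $\rho$. By Lemma \ref{l:indep}(b), every term with a nonzero frequency vanishes, so the first product can be replaced by $1$. By Lemma \ref{l:indep}(a), each $1_P^a$ with $a\ne0$ can then be replaced by $p_P^a$. A class $C$ that does not contain $0$ now contributes $\sum_Pp_{P,C}=1$. The class containing $0$, if there is one, contributes $\sum_P1_P^0=1$. Thus $\nu(Wf^0)=\nu(f^0)$, as claimed.

Since $W\nu\ll\nu$, we have $W\nu\in\J(\widehat X)$. Under this measure, sites in the same class $C$ lie in the same atom of $\mathcal P$. The same computation shows that on the event $1_E^a=1$, with $a\in U$, the variable $\Lambda^a$ has conditional density $\rho$. Let $U\uparrow A$, let $\mathcal P$ increase to $\I$, and let $\rho$ concentrate at $0$. Take a limit point and average it over $\widehat G$.

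In the resulting specialization, $\I$ is invariant under $M$ and $S$, and $\partial_S\theta=0$ on $E$. The algebra $\Y\cap\I(H)$ is still flattened for $\widehat G$. Hence $\mathcal A$ is $M$-invariant, and it is also $S$-invariant if $j\ge2$. By \eqref{e:E}, $\theta1_{E^c}$ is $\mathcal A$-measurable. So $\partial_S\theta=\partial_S(\theta1_{E^c})$ is $M$-invariant, and it vanishes if $j\ge2$.
\end{proof}

This completes the proof of Theorem \ref{t:lin}.

\section{Proof of main results}\label{s:proofs}

\begin{proof}[Proof of Theorem \ref{t:weight}]
Assume that $|f_i|\le1$ and that the conclusion fails. After passing to a subsequence, there are functions $f_{0,r}$ bounded by $1$ such that the corresponding sequences $a_r$ in \eqref{e:a} satisfy
\[
\lim_{r\to\infty}\E_{m\in I_r}F(g(m)\Gamma)\,a_r(m)=\gamma\ne0.
\]
Let $\pi\colon N/\Gamma\to\T^\ell$ be the horizontal projection, and fix $\alpha\in\T^\ell$ as in Section \ref{s:lin}. Put $p_0=0$, and let $K$ bound the degrees of the $p_i$.

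\smallskip
\emph{Step 1: restricting to lines with a linear horizontal orbit.}
Write $\pi(g(m)\Gamma)=Q(m)\bmod1$ for a real polynomial map $Q$, and expand
\[
Q(m+nu)=\sum_{j\ge0}Q_j(m,u)\,n^j,\qquad m,u\in\Z^L,\ n\in\Z.
\]
The integer vectors $(\xi_j)_{j\ge1}$ for which $\sum_{j\ge1}\xi_j\cdot Q_j$ has rational coefficients form a finitely generated group. Let $\Omega$ be the torus annihilated by it. Choose a multiple $q$ of $K!$ such that all these polynomials are integer valued for $u\in q\Z^L$. For such $u$, the point $\mathbf Q(m,u)=(Q_j(m,u))_{j\ge1}\bmod1$ lies in $\Omega$.

The polynomial $Q_j$ is homogeneous of degree $j$ in $u$. By total equidistribution, $\xi\cdot Q_1=u\cdot\nabla(\xi\cdot Q)$ has an irrational coefficient whenever $\xi\ne0$. So every vector in the above group has $\xi_1=0$, and hence $(\alpha,0,\dots,0)\in\Omega$.

Let $\rho\ge0$ be a trigonometric polynomial on $\Omega$ with integral $1$. Using ultrafilter limits, define
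\[
\mathbf E_\rho\,\Xi=\lim_U\E_{u\in q[U]^L}\lim_r\E_{m\in I_r}\rho(\mathbf Q(m,u))\,\Xi_r(m,u).
\]
For every nontrivial character $\chi$ of $\Omega$, Weyl's theorem gives
\[
\lim_U\lim_r\E_{m\in I_r}\big|\E_{u\in q[U]^L}\chi(\mathbf Q(m,u))\big|^2=0.
\]
So $\mathbf E_\rho$ is a mean under which $\mathbf Q$ has density $\rho$. The substitution $m\mapsto m-nu$ changes $\mathbf Q$ by an automorphism of $\Omega$. The same estimate and the Cauchy--Schwarz inequality therefore give
\begin{equation}\label{e:line}
\mathbf E_\rho\,F(g(m+nu)\Gamma)\,a_r(m+nu)=\gamma\qquad\text{for every }n\in\Z.
\end{equation}

\smallskip
\emph{Step 2: a graded system.}
Put $P(n)=(n,\dots,n^K)$, and give the $j$th coordinate of $\Z^K$ degree $j$. Define $\tau$ on $\Z^K$ by $(\tau^ny)_j=\sum_{i=1}^j\binom jin^{j-i}y_i$, so that $P(n+n')=P(n)+\tau^nP(n')$. Let $A=(\Z^K)^{k+1}$ and $G=A\rtimes\Z$, with
\[
(y,n)(y',n')=(y+\tau^ny',n+n').
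\]
For $0\le i\le k$, let $P_i(n)\in A$ be $P(n)$ placed in block $i$, and let $H_i=\{(-P_i(n),n):n\in\Z\}$. For each $i$, the group $G=A\rtimes H_i$ is graded, with the same dilations $\delta_t(y,n)=(\delta_ty,tn)$ and the same $M$.

For $u\in q\Z^L$ there is a homomorphism $v_{m,u}\colon A\to\Z^d$ such that $p_i(m+nu)=p_i(m)+v_{m,u}(P_i(n))$ for all $i$ and $n$. Given $(x,m,u)$, consider the following functions on $G$, with $f_0=f_{0,r}$:
\[
F_i(y,n)=T_{p_i(m)+v_{m,u}(y+P_i(n))}f_i(x),\qquad z(y,n)=g(m+nu)\Gamma.
\]
The function $F_i$ is right $H_i$-invariant, $z$ is right $A$-invariant, and $\int\prod_iF_i(y,n)\,d\mu=a_r(m+nu)$. Take their joint law under $\mu$ and $\mathbf E_\rho$. Pass to a weak limit as $\rho$ concentrates at $(\alpha,0,\dots,0)$, and average over left translations by $G$. We obtain a $G$-system with $H_i$-invariant functions $F_i$ bounded by $1$ and an $A$-invariant map $z$ to $N/\Gamma$. Write $\sigma=T_{(0,1)}$. By \eqref{e:line}, this system has the following properties:
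\begin{itemize}
\item[(a)] $\int F(z)\,F_0\cdots F_k=\gamma$;
\item[(b)] $\pi(\sigma z)=\pi(z)+\alpha$;
\item[(c)] almost surely, $(\sigma^nz)_{n\in\Z}$ is a polynomial orbit adapted to a fixed rational filtration of $N$.
\end{itemize}
For (c), take a rational filtration to which $g$ is adapted. The adapted polynomial orbits form a compact subset of $(N/\Gamma)^\Z$ that is invariant under shifts and dilations.

\smallskip
\emph{Step 3: linearization.}
Apply Theorem \ref{t:lin} successively to $H_0,\dots,H_k$. Property (a) persists because specializations preserve the measure. The invariances of $F_i$ and $z$ and properties (b) and (c) persist by Lemma \ref{l:spec}(i); for (b) we use the definition of $R_\eta$. So we may assume that all the $F_i$ are $M$-invariant. The abelian group $G/M$ then acts on the factor generated by $z$ and the $F_i$.

Eliminating $F_0,\dots,F_k$ by $k+1$ applications of the Cauchy--Schwarz inequality gives
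\[
0<|\gamma|\le\nn{F(z)}_{H_0,\dots,H_k}.
\]
On the factor generated by $z$, each $H_i$ acts as $\langle\sigma\rangle$. So the right side is the Host--Kra seminorm of order $k+1$ for $\sigma$. By the structure theorem \cite{HK} and the pointwise ergodic theorem, with positive probability $F(\sigma^nz)$ correlates with a $k$-step nilsequence. But (b) and (c) show that almost every orbit $(\sigma^nz)$ is totally equidistributed in $N/\Gamma$. Since $s>k$, this contradicts Lemma \ref{l:orth}.
\end{proof}

For $L=1$, the next proposition is the content of the argument of Andreevski and Hern\'andez \cite{AH}. Their proof works in several variables, and we include it for completeness.

\begin{proposition}\label{p:AH}
There is $D=D(d,k,K,L)$ such that, for every $\varepsilon>0$, the sequence \eqref{e:a} is the sum of a $D$-step nilsequence, a nullsequence, and a sequence bounded by $\varepsilon$.
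\end{proposition}

\begin{proof}
Put $p_0=0$. The $m$-reduction of $(p_1,\dots,p_k)$ consists of the polynomials $p_i(n)$ and $p_k(n)-p_k(n+m)+p_i(n+m)$ for $0\le i<k$. Allow reordering, and the removal of constants and repetitions. Then a number of reductions bounded in terms of $k$, $K$ and $L$ leads to the trivial family, for any choice of the parameters $m$ \cite{W,ZK}. We induct on this number.

Call a function \emph{basic} if it has the form
\[
\lim_r\E_{m\in I_r}w(m)\prod_{i=0}^{k-1}T_{p_i(m)-p_k(m)}b_i,
\]
where the $b_i$ are bounded and $w$ is a multicorrelation sequence for $p_1,\dots,p_k$. By \cite{W,ZK}, applied in a product system, the limit exists in $L^2$ and is independent of the F\o lner sequence. Suppose that $f_k\in L^2$ is orthogonal to all basic functions. Then $a$ has zero correlation with every such $w$. It is also a uniform limit of such sequences, so it is null. Since $\|a\|_\infty\le\|f_k\|_2\prod_{i<k}\|f_i\|_\infty$, it remains to treat a basic $f_k$.

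By \cite{FH}, $w$ can be approximated arbitrarily well in mean, uniformly over F\o lner sequences, by nilsequences $w'$ whose step is bounded in terms of $d,k,K,L$. Hence there are such a $w'$ and a finite set $I$ for which, uniformly in $n$, $f_k$ is arbitrarily close in $L^2$ to
\[
\E_{m\in I}w'(n+m)\prod_{i<k}T_{p_i(n+m)-p_k(n+m)}b_i.
\]
So $a(n)$ is uniformly close to $\E_{m\in I}w'(n+m)a_m(n)$, where $a_m$ is a multicorrelation sequence for the $m$-reduction. Apply the induction hypothesis to each $a_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Fix $\varepsilon>0$, and let $F(\tau^nx)$ be the nilsequence from Proposition \ref{p:AH}. We may assume that its nilsystem $N/\Gamma$ is minimal. Along a subsequence of a F\o lner sequence, the formula
\[
\int b\,\phi=\lim_r\E_{n\in I_r}a(n)\phi(\tau^nx),\qquad\phi\in C(N/\Gamma),
\]
defines a function $b\in L^\infty(N/\Gamma)$ with $\|b-F\|_\infty\le\varepsilon$.

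Let $s>k$. Let $\phi$ be a continuous function supported on one component, which is invariant under $(N^\circ)_{s+1}$ and oscillates along $(N^\circ)_s$. Apply Theorem \ref{t:weight} to the quotient by $(N^\circ)_{s+1}$, on each coset of a suitable finite index subgroup of $\Z^L$. This gives $\int b\,\phi=0$. By Fourier expansion along the successive fibres, such functions span the orthogonal complement of the $(N^\circ)_{k+1}$-invariant functions. Hence $b$ is $(N^\circ)_{k+1}$-invariant.

Let $F'$ be the average of $F$ over the compact orbits of the normal subgroup $(N^\circ)_{k+1}$. It is continuous, and $\|F'-b\|_\infty\le\varepsilon$. The sequence $\psi_\varepsilon(n)=F'(\tau^nx)$ comes from the group $N/(N^\circ)_{k+1}$, so it is a $D$-step nilsequence of class at most $k$. Moreover, $a-\psi_\varepsilon$ is a nullsequence plus a sequence bounded by $3\varepsilon$.

A nilsequence takes values near each of its values on a set of positive density. Therefore $\|\psi_\varepsilon-\psi_{\varepsilon'}\|_\infty\le3\varepsilon+3\varepsilon'$. So $\psi_\varepsilon$ converges uniformly to some $\psi$ as $\varepsilon\to0$, and $a-\psi$ is null.

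For optimality, take an ergodic translation $\tau$ of $N/\Gamma$, where $N$ is connected, simply connected and of step exactly $k$. Let $F\ne0$ oscillate along $N_k$. By \cite[Proposition 2.4]{Fr}, the $k$-step nilsequence $F(\tau^n\Gamma)$ is a uniform limit of sequences \eqref{e:a} with $k$ linear iterates of one transformation. One of these sequences therefore correlates with it. By Lemma \ref{l:orth}, that sequence is not a nullsequence plus a uniform limit of nilsequences of class at most $k-1$.
\end{proof}

\section{Potential future directions}\label{s:future}

Theorem \ref{t:main} answers Question \ref{q}, but our bound for the degree of the orbits still comes from PET induction. This degree must grow with $K$, as the case $k=1$ shows. Our specializations erase frequencies of degree at least two, so they do not bound it.

\begin{problem}
Determine the least $D$ in Theorem \ref{t:main} for general $k$ and $K$.
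\end{problem}

The splitting in \cite{AH} also holds for nilpotent actions. We have used the commutativity of $A$ in Lemmas \ref{l:pet} and \ref{l:conc}.

\begin{problem}
Does class $k$ suffice for $k$ polynomial iterates in an arbitrary nilpotent group?
\end{problem}

\begin{thebibliography}{99}
\bibitem{AH} J. Andreevski and F. Hern\'andez, \emph{On the structure of polynomial multicorrelation sequences arising from nilpotent actions}, arXiv:2610.22076.
\bibitem{Au} T. Austin, \emph{Pleasant extensions retaining algebraic structure, I}, J. Anal. Math. 125 (2015).
\bibitem{Be} V. Bergelson, \emph{Weakly mixing PET}, Ergodic Theory Dynam. Systems 7 (1987).
\bibitem{BHK} V. Bergelson, B. Host and B. Kra, \emph{Multiple recurrence and nilsequences}, Invent. Math. 160 (2005).
\bibitem{DFKS} S. Donoso, A. Ferr\'e Moragues, A. Koutsogiannis and W. Sun, \emph{Decomposition of multicorrelation sequences and joint ergodicity}, arXiv:2106.01058.
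\bibitem{FM} A. Ferr\'e Moragues, \emph{Properties of multicorrelation sequences and large returns under some ergodicity assumptions}, arXiv:2006.03170.
\bibitem{Fr} N. Frantzikinakis, \emph{Multiple correlation sequences and nilsequences}, Invent. Math. 202 (2015).
\bibitem{FH} N. Frantzikinakis and B. Host, \emph{Weighted multiple ergodic averages and correlation sequences}, Ergodic Theory Dynam. Systems 38 (2018).
\bibitem{FK} N. Frantzikinakis and B. Kuca, \emph{Joint ergodicity for commuting transformations and applications to polynomial sequences}, Invent. Math. 239 (2025).
\bibitem{FuK} H. Furstenberg and Y. Katznelson, \emph{A density version of the Hales--Jewett theorem}, J. Anal. Math. 57 (1991).
\bibitem{Ho} B. Host, \emph{Ergodic seminorms for commuting transformations and applications}, Studia Math. 195 (2009).
\bibitem{HK} B. Host and B. Kra, \emph{Nonconventional ergodic averages and nilmanifolds}, Ann. of Math. 161 (2005).
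\bibitem{L05} A. Leibman, \emph{Pointwise convergence of ergodic averages for polynomial actions of $\Z^d$ by translations on a nilmanifold}, Ergodic Theory Dynam. Systems 25 (2005).
\bibitem{L10} A. Leibman, \emph{Multiple polynomial correlation sequences and nilsequences}, Ergodic Theory Dynam. Systems 30 (2010).
\bibitem{L15} A. Leibman, \emph{Nilsequences, null-sequences, and multiple correlation sequences}, Ergodic Theory Dynam. Systems 35 (2015).
\bibitem{Leng} J. Leng, \emph{Structured extensions and multi-correlation sequences}, arXiv:2504.07038.
\bibitem{Liu} Z. Liu, \emph{Phase factors and optimal seminorms for polynomial averages of commuting transformations}, arXiv:2611.24389.
\bibitem{TZ} T. Tao and T. Ziegler, \emph{Concatenation theorems for anti-Gowers-uniform functions and Host--Kra characteristic factors}, Discrete Anal. (2016), Paper 13.
\bibitem{W} M. Walsh, \emph{Norm convergence of nilpotent ergodic averages}, Ann. of Math. 175 (2012).
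\bibitem{Zi} T. Ziegler, \emph{Box factors along frames of subgroups, and an inverse theorem for three dependent directions}, arXiv:2612.22494.
\bibitem{ZK} P. Zorin-Kranich, \emph{Norm convergence of multiple ergodic averages on amenable groups}, J. Anal. Math. 130 (2016).
\end{thebibliography}

\end{document}
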